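# On Polynomial Gains in the Node Density – Outage Probability Tradeoff of Static Wireless Networks

Claude

*Autonomous unpublished manuscript*

*Abstract*—A Poisson network of single-antenna links with static channels, a fixed signal-to-noise ratio and no cooperation is considered. When interference is described by its power alone, the product of node density and spectral efficiency at a given outage probability is bounded. The gains previously known from interference alignment in this setting are polylogarithmic. This paper shows that a polynomial gain is available, because delays and phases are determined by the node positions. In a dense bounded network with bandwidth-delay product $W$, scheduling alone gives a gain of $W^{1/2-o(1)}$ in 2-D and $W^{1-o(1)}$ in 3-D, at any outage level and under any flat fading of finite mean. The density supported at a fixed bit rate is therefore superlinear in the bandwidth. A polynomial gain, with a small exponent, is also proved for the narrowband line-of-sight channel, which has neither time nor frequency diversity. Both results extend to unbounded networks for every path loss exponent larger than the dimension. An upper bound over all codes shows that, without fading, the line-of-sight gain is at most polynomial in 2-D and 3-D and subpolynomial in 1-D.

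## I. INTRODUCTION

The number of links that a wireless network can hold per unit area, at a given rate and reliability, is limited by mutual interference. This limit is usually studied by placing the nodes according to a Poisson process and comparing the interference power with a threshold.

In this framework, Mordachev and Loyka [1] showed that the admissible density scales as $\epsilon$ at outage probability $\epsilon$, and as $\epsilon^{1/k}$ when $(k-1)$ nearest interferers are cancelled. Weber et al [2][3] expressed the tradeoff through the transmission capacity, which is essentially the product of density and spectral efficiency. Baccelli et al [4] allowed optimal joint decoding of point-to-point codes. The densities obtained in these studies grow at most linearly with the bandwidth at a fixed bit rate.

Interference alignment goes beyond such limits when the channel varies in time [6][7] or the signal-to-noise ratio (SNR) tends to infinity [8]. Much less is known for a static channel at a fixed SNR. Grokop et al [9] aligned $K$ links through their propagation delays, modeled as independent random variables. Their scheme needs a bandwidth of about $(2K(K-1))^{K(K-1)}$, so its gain at bandwidth $W$ is $O(\sqrt{\ln W})$. Delay alignment has also been studied for special geometries [10], for $K$ links in $K-1$ dimensions [11], and for a continuum of pulse-emitting nodes [12]. For a static narrowband channel with independent phases, Krishnasamy et al [14] used asymmetric complex signaling [13] to obtain a sum rate of order $\ln K/\ln\ln K$. They also proved that single-symbol phase alignment cannot exceed $O(\ln K)$. To our knowledge, no polynomial gain has been established for non-cooperating, randomly located single-antenna links of comparable lengths in a static channel at a fixed SNR.

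We obtain such a gain from the dependence among the delays. Up to terms that each node can remove locally, the delay between two nodes is the product of their transverse coordinates. If the coordinates are written in a suitable base, one digit of this product is an inner product of high-dimensional vectors. A planar network thus contains patterns that behave like high-dimensional ones, and a dense Poisson network can be served by time sharing among them.

The first result (Theorem 1) uses only the finite speed of propagation. In a bounded $m$-dimensional network, scheduling increases the transmission capacity by a factor $W^{(m-1)/2-o(1)}$, for arbitrary channel phases and any flat fading of finite mean. If the locations can be chosen, $K$ planar links achieve throughput $K/\ln^3K$ with a bandwidth polynomial in $K$ (Theorem 2).

The second main result (Theorem 3) concerns the narrowband line-of-sight channel, where delays cannot be resolved. Some of the interferers are aligned in quadrature and the rest are removed by spreading codes much shorter than the number of links. The gain is again polynomial.

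The converse (Theorem 4) covers all codes and gives the exponent $m-1$. It does not match the achievable exponents, and the exact exponent remains open.

Several tools are borrowed. The digit method is due to Behrend [16] and Sárközy [17], and Alon et al [18] used squared distances to build induced matchings for shared channels. The planar case of Lemma 2 is a digit version of the point-line configurations of Hunter et al [19] and Pohoata [20]. Its exponent was obtained in [20] using number fields and is not claimed as new. The spreading codes use the intersection polynomials of Frankl and Wilson [22], which were applied to index coding in [23]. The converse follows the degrees-of-freedom principle of Franceschetti et al [15].

Section II defines the model. Section III shows how a single aligned pattern serves a whole Poisson network. Sections IV and V construct patterns from delays and from carrier phases, and Section VI gives the upper bounds.

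## II. NETWORK AND SYSTEM MODEL

Units are chosen so that the maximum link length and the propagation speed are both 1. The transmitters $x_i$ form a Poisson process of density $\rho$ in $[0,1]^m$ (*bounded network*) or in $\mathbb R^m$ (*unbounded network*), $m\in\{1,2,3\}$. Each receiver $y_i$ is placed independently and uniformly in the unit ball around $x_i$.

Let $r_{ij}=|y_i-x_j|$. The power gain from transmitter $j$ to receiver $i$ is $|h_{ij}|^2=g_{ij}r_{ij}^{-\nu}$, with $\nu>0$. The fading gains $g_{ij}$ are i.i.d., positive, of finite mean, independent of the positions and constant in time. This includes $g_{ij}=1$ and the usual fading models. In the unbounded network we assume $\nu>m$. Define

$$\chi=1\ \text{(bounded network)},\qquad \chi=1-m/\nu\ \text{(unbounded network)}.$$

Two channels are considered. The *band-limited channel* is

$$Y_i(t)=\sum_j h_{ij}X_j(t-r_{ij})+Z_i(t).\qquad(1)$$

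Here the phases of the $h_{ij}$ are arbitrary, $X_j$ has spectrum in $[-W/2,W/2]$ and average power at most $PW$, and $Z_i$ is complex white Gaussian noise of unit spectral density. In our units $W$ is the bandwidth-delay product.

The *narrowband line-of-sight channel* is

$$Y_i[t]=\sum_j \sqrt{g_{ij}}\,r_{ij}^{-\nu/2}e^{-2\pi\iota Fr_{ij}}X_j[t]+Z_i[t],\qquad(2)$$

where $\iota=\sqrt{-1}$, $|X_j[t]|^2\le P$, the noise samples are i.i.d. $\mathcal{CN}(0,1)$, and $F$ is the number of wavelengths per unit length.

The links carry independent messages. A scheme may depend on the positions, the gains and common randomness, but nodes neither relay nor share messages or signals. A link is in outage at rate $R$ [nat/s/Hz] if its error probability does not vanish as the block length grows.

The outage probability $\mathcal P_{out}$ is the mean number of outage links with transmitter in a unit cube, divided by $\rho$. In the unbounded network we take the supremum over the cubes of the integer grid. The outage capacity $R_\epsilon$ is the supremum of the rates achievable with $\mathcal P_{out}\le\epsilon$, and we call $\rho R_\epsilon$ the transmission capacity.

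Throughout, $\epsilon\in(0,1)$ and $P$ are fixed. Positive constants $c,C$ may change from line to line. They never depend on $\rho$, $W$ or $F$.

## III. ALIGNED PATTERNS IN A POISSON FIELD

Let $m\ge2$ and $\ell=(\epsilon/4)^{1/m}$. Write a point as $(\xi,w)$, with longitudinal part $\xi\in\mathbb R$ and transverse part $w\in\mathbb R^{m-1}$, and let $e_1,e_2$ be the first two coordinate vectors. The tolerance box is

$$\mathcal B=\{(\xi,w):|\xi|\le\delta_1,\ |w|\le\delta_2\},\qquad 0<\delta_2\le\delta_1\le\ell/32.$$

A *pattern* has $K$ sites. For every length $r\in[\ell/2,2]$, site $a$ has a transmitter position $p_a(r)$ and a receiver position $q_a(r)$. These satisfy the following condition with a constant $C_0\ge1$.

**(P1)** $|p_a(r)|\le\ell/8$ and $|q_a(r)-re_1|\le\ell/8$. The boxes $p_a(r)+\mathcal B$ are disjoint. The derivative of $q_a(r)-p_a(r)$ has longitudinal part at most $C_0$ and transverse part at most $C_0\delta_2/\delta_1$ in magnitude.

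A link $(x,y)$ *fits* site $a$ if $x\in p_a(r)+\mathcal B$ and $y\in q_a(r)+\mathcal B$. A random *configuration* is drawn as follows.

1. In the unbounded network, fix an integer $L\ge6$ and activate the unit cubes indexed by a uniformly chosen coset of $L\mathbb Z^m$. In the bounded network, activate the only cube and set $L=1$.
2. Independently for each active cube, choose $r$ uniformly in $[\ell/2,2]$, a uniform rotation of the axes, and an origin uniform in the concentric cube of side 3.
3. For each site, select uniformly one link among those that have their transmitter in the cube and fit the site in these coordinates. If there is none, the site stays empty.

The links selected in one cube form a *cluster*. Within a cluster, $r_{ij}\ge\ell/8$.

A *signaling rule* lets each selected link send one symbol $s_k=\pm1$ in frame $k$, and lets its receiver form a real statistic $s_k+V_k$. A frame occupies $n$ signal dimensions (duration times bandwidth). In (1) the symbols are carried by rapidly decaying pulses, and in (2) the frames are disjoint. The rule may use a random dither, drawn independently for each cluster as part of the configuration. We require the following.

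**(P2)** For each selected link $i$, $V_k$ is a time-invariant linear function of the noise and of the symbols other than its own $s_k$. Under i.i.d. equiprobable symbols its variance is at most a quantity $\sigma_i^2$. The average of $\sigma_i^2$ over the dithers and the gains $g_{ij}$, $j\ne i$, is at most

$$\Gamma\left(1+\frac1{g_{ii}}\right)\left(1+\frac1n\sum_{j\text{ in other clusters}}r_{ij}^{-\nu}\right),\qquad \Gamma\ge1.\qquad(3)$$

The ratio $K/n$ is the number of symbols that a full cluster delivers per signal dimension.

*Lemma 1:* If (P1) and (P2) hold, $K\ge n$ and $\rho|\mathcal B|^2\ge1$, then

$$\rho R_\epsilon\ge\frac c\Gamma\left(\frac Kn\right)^{\chi},\qquad(4)$$

where $c$ depends only on $\epsilon,m,\nu,C_0$ and the fading law.

*Proof:* see Appendix 1.

## IV. IMPACT OF PROPAGATION DELAY

*Theorem 1:* Consider the channel (1) with $m\in\{2,3\}$, and let $0<\gamma<\chi(m-1)/2$. Then

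$$\rho R_\epsilon\ge c\,\min\{W,\rho^{1/(2m)}\}^{\gamma}\qquad(5)$$

whenever the minimum exceeds a constant. This is achieved by scheduling binary pulses of equal energy and treating interference as noise.

If each link needs a fixed bit rate, then $R$ is proportional to $1/W$, and (5) permits a density of order $W^{1/(1-\gamma/(2m))}$. In a bounded network this gives

$$\rho=W^{8/7-o(1)}\ \ (m=2),\qquad \rho=W^{6/5-o(1)}\ \ (m=3).\qquad(6)$$

In an unbounded network the growth is superlinear for every $\nu>m$.

### A. A digit construction

Take integers $d,B\ge2$ and put $Q=8(m-1)dB^2$. For a word $b=(b_1,\dots,b_d)$ with $b_l\in\{0,\dots,B-1\}^{m-1}$, define

$$u(b)=\sum_{l=1}^d b_lQ^{l-1},\qquad u'(b)=\sum_{l=1}^d b_lQ^{d-l},\qquad \Theta(b,b')=\frac{u(b)\cdot u'(b')}{Q^{d-1}}.$$

All coordinates of $u$ and $u'$ lie in $[0,BQ^{d-1}]$. Hence

$$|u|^2,\ |u'|^2\le Q^{2d-1}/8,\qquad 0\le\Theta\le Q^d/8.\qquad(7)$$

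For $a=(b,z)$ with $z\in\mathbb Z$, put

$$\alpha_a=zQ-|b|^2/2,\qquad \beta_a=\alpha_a+\Theta(b,b),$$

where $|b|$ is the Euclidean norm in $\mathbb R^{(m-1)d}$.

*Lemma 2:* For $a=(b,z)$ and $a'=(b',z')$, the quantity

$$\Delta(a,a')=\beta_{a'}-\alpha_a-\Theta(b,b')$$

vanishes if $a=a'$, and has magnitude at least $3/8$ otherwise.

*Proof:* If $b=b'$, then $\Delta=(z'-z)Q$. Suppose $b\ne b'$ and expand

$$\Theta(b,b')=\sum_{l,l'}(b_l\cdot b'_{l'})Q^{l-l'}.$$

The terms with $l>l'$ are multiples of $Q$. Those with $l=l'$ sum to $b\cdot b'$. For each $j\ge1$, those with $l'-l=j$ sum to at most $(Q/8-1)Q^{-j}$, so the terms with $l<l'$ have a total in $[0,1/8]$. The same holds for $\Theta(b',b')$. Therefore

$$\Delta\equiv\tfrac12|b-b'|^2+\eta\pmod Q,\qquad|\eta|\le1/8.$$

Since $\frac12\le\frac12|b-b'|^2\le Q/16$, the distance from $\Delta$ to $Q\mathbb Z$ is at least $3/8$. *Q.E.D.*

### B. A collision-free sweep

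We now realize $\Delta$ as a difference of arrival times, with no far-field approximation. Let $\ell_0=\ell/32$ and $\mu=\ell_0^2Q^{-d}$. The sites are the pairs $a=(b,z)$ with $0\le z<Q^{d-1}$, so

$$K=B^{(m-1)d}Q^{d-1}.\qquad(8)$$

Define

$$w_b=\sqrt{\mu Q^{1-d}}\,u(b),\qquad w'_b=\sqrt{\mu Q^{1-d}}\,u'(b),\qquad(9)$$

$$\xi_a=\frac{|w_b|^2}4+\frac{\mu\alpha_a}2,\qquad \xi'_a=-\frac{|w'_b|^2}4+\frac{\mu\beta_a}2.$$

Note that $w_b\cdot w'_{b'}=\mu\Theta(b,b')$.

The transmitter at $p_a=(\xi_a,w_b)$ fires at time $t_a=-\xi_a$. The receiver at $q_a=(1+\xi'_a,w'_b)$ listens at time $t'_a=1-\xi'_a$. Thus the nodes act as if triggered by plane wavefronts sweeping against the direction of the links.

By (7), $|w_b|,|w'_b|\le\ell_0/2$ and $|\xi_a|,|\xi'_a|\le2\ell_0^2$. Hence $|p_a|\le\ell_0$ and $|q_a-e_1|\le\ell_0$. Expanding the squares gives the exact identity

$$|q_{a'}-p_a|^2-(t'_{a'}-t_a)^2=4(\xi'_{a'}-\xi_a)+|w'_{b'}-w_b|^2=2\mu\Delta(a,a').\qquad(10)$$

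The sum $|q_{a'}-p_a|+(t'_{a'}-t_a)$ lies in $[1,3]$. By Lemma 2, each receiver gets its own pulse exactly when it listens, while

$$\mu/4\le\big|\,t_a+|q_{a'}-p_a|-t'_{a'}\big|\le4\ell_0\qquad(a\ne a').\qquad(11)$$

### C. Proof of Theorem 1

Assume first that $W\le\rho^{1/(2m)}$. Fix $d$ so large that

$$\gamma_d=\frac{(m-1)d/2-2}{d+1}$$

satisfies $\chi\gamma_d\ge\gamma$. Let $B$ be the largest integer with $Q^{d+1}\le W$. For large $W$ we have $Q\ge W^{1/(d+1)}/4$, and (8) gives

$$K\le W^2,\qquad K/W\ge cW^{\gamma_d}.\qquad(12)$$

*Pattern.* Take $p_a(r)=rp_a$, $q_a(r)=rq_a$ and $\delta_1=\delta_2=1/W$. Then $\rho|\mathcal B|^2\ge1$. Transmitter sites with different words are at least $r\sqrt{\mu Q^{1-d}}$ apart, and those with the same word are at least $r\mu Q/2$ apart. Both distances are at least $cQ/W$, so (P1) holds for large $W$ with $C_0=2$.

*Signaling.* Let $\psi$ be a real even Schwartz function of unit energy with spectrum in $[-1/2,1/2]$. Let $\phi$ be its autocorrelation, so $\phi(0)=1$. Frames have duration 1, so $n=W$. Each cluster has a dither $t_0$ uniform on $[0,1]$. The link at site $a$ sends

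$$X(t)=\sqrt{PW}\sum_k s_k\,\psi\big(W(t-k-t_0-rt_a)\big).$$

Its average power is $O(P)$, which is below $PW$. Receiver $i$ samples the matched filter at the arrival times of its own pulses, divides by $h_{ii}\sqrt P$ and takes the real part.

Let $\tau_{ij}$ be the difference between the arrival times, at receiver $i$, of the frame-0 pulses of links $j$ and $i$. Since $r_{ii}\le1$, the variance of $V_k$ is at most

$$\sigma_i^2=\sum_{k\ne0}\phi^2(Wk)+\frac1{g_{ii}}\left[\frac1P+\sum_{j\ne i}g_{ij}r_{ij}^{-\nu}\sum_k\phi^2\big(W(k+\tau_{ij})\big)\right],\qquad(13)$$

where $j$ runs over the selected links.

*Own cluster.* Each node is within $\sqrt2/W$ of its site, which changes $\tau_{ij}$ by at most $6/W$. Since $\mu\ge\ell_0^2Q/W$, scaling (11) by $r$ gives $cQ/W\le|\tau_{ij}|\le1/2$ for large $W$. The inner sum in (13) is therefore $O(Q^{-A})$ for every fixed $A$. There are at most $K\le(4Q)^{2(d+1)}$ such links, all with $r_{ij}\ge\ell/8$. Their total mean contribution to the bracket is $O(1)$.

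*Other clusters.* Here $\tau_{ij}$ is uniform modulo 1, so the inner sum has mean $\|\phi\|_2^2/W$.

Thus (P2) holds with a constant $\Gamma$, and Lemma 1 and (12) give (5).

If $W>W_0=\rho^{1/(2m)}$, run the scheme in each of $\lfloor W/W_0\rfloor$ sub-bands of width $W_0$. These fill at least half of the band. A frequency shift changes only the phases of the $h_{ij}$, which do not enter (13). Hence the same links meet the rate guarantee in every sub-band. *Q.E.D.*

The planar exponent $1/2$ cannot be improved by another sweep of this form. By the first equality in (10), any such sweep with guard time $1/W$ gives points $(w',4\xi'+w'^2)$ and lines $y\mapsto2wy+4\xi-w^2$. Each point lies on its own line and at distance at least $c/W$ from the others. Cohen et al [21] proved that a unit square holds at most $\delta^{-3/2-o(1)}$ point-line pairs with this property at separation $\delta$. Thus $K/W\le W^{1/2+o(1)}$. This argument does not cover general schedules.

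### D. Chosen node locations

*Theorem 2:* For every large $K$, one can place $K$ links of length at least 1 in a unit disc and schedule them periodically so that:

- each link transmits a fraction at least $(\ln K)^{-3}$ of the time;
- at its intended receiver, no packet overlaps any other packet;
- the packet duration is $K^{-6-o(1)}$.

*Proof:* Let $m=2$ and let $B=d$ be the least integer with $d^d\ge K$. Use (9) with $\mu=Q^{-2d}$. For $K$ distinct words $b$, place a transmitter at $(0,w_b)$ and its receiver at $(1,w'_b)$.

By (7), $(w'_{b'}-w_b)^2\le\mu Q^d/8$. Since $|\sqrt{1+x}-1-x/2|\le x^2/8$ for $x\ge0$, each delay is within $\mu/512$ of $1+(w'_{b'}-w_b)^2/2$.

Start packet $a=(b,z)$ at time $-w_b^2/2-\mu\alpha_a$, for all $z\in\mathbb Z$. At receiver $b'$, the arrival times of packets $a$ and $a'=(b',z')$ differ by $\mu\Delta(a,a')$, up to an error of $\mu/256$. By Lemma 2, packets of duration $\mu/4$ do not overlap there.

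The period is $\mu Q$, so the duty cycle is $1/(32d^3)$. Finally, $d=O(\ln K/\ln\ln K)$ and $Q^{2d}=K^{6+o(1)}$. *Q.E.D.*

This throughput is within a factor $\ln^3K$ of the interference-free value. In particular, the $O(\sqrt K)$ protocol-model bound on transport capacity [5] fails at polynomial bandwidth once propagation delay is taken into account.

## V. IMPACT OF CARRIER PHASE

In the channel (2), a receiver has only two real dimensions per symbol, and they never change. A polynomial gain is still possible.

*Theorem 3:* Consider the channel (2) with $m\in\{2,3\}$. There is $\gamma_0>0$, depending only on $\chi$, such that

$$\rho R_\epsilon\ge c\,\min\{F,\ \rho/F^{m-1}\}^{\gamma_0}\qquad(14)$$

whenever the minimum exceeds a constant.

For example, take a bounded planar network with $\rho=F^{3/2}$, so that neighboring nodes are typically many wavelengths apart. Its sum capacity grows as a power of the number of links at a fixed peak SNR. The exponent $\gamma_0$ given by the proof is extremely small and has not been optimized.

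### A. Spreading codes

Fix an integer $B$ with $(B^{1/4}/3)^\chi\ge36$. In this section $Q=200B^2$, $D$ is a large multiple of 4, and $d=BD$.

The sites are the $D$-element subsets $S$ of $\{1,\dots,d\}$. The $n$ slots of a frame are labeled by the subsets $A$ of size at most $3D/4$. Standard binomial estimates give

$$B^D\le K\le(eB)^D,\qquad n\le(4eB/3)^{3D/4},\qquad K/n\ge(B^{1/4}/3)^D.\qquad(15)$$

The link at site $S$ will repeat its symbol in the slots $A\subseteq S$. For sites $S,T$, define

$$u_S=\sum_{l\in S}Q^{l-d},\qquad u'_T=\sum_{l\in T}Q^{1-l},$$

which lie in $(0,2)$, and

$$\varphi(S,T)=\frac\pi2Q^{d-1}u_Su'_T=\frac\pi2\sum_{l\in S,\ l'\in T}Q^{l-l'}.\qquad(16)$$

*Lemma 3:* For every site $T$ there are complex slot weights $\kappa_{T,A}$ with $\sum_A|\kappa_{T,A}|\le3^D$ and the following property. For every site $S$, the sum $\Phi_T(S)=\sum_{A\subseteq S}\kappa_{T,A}$ satisfies $|\Phi_T(S)|\le2$ and

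$$\left|\operatorname{Re}\big[e^{\iota\varphi(S,T)}\Phi_T(S)\big]-\mathbf 1\{S=T\}\right|\le K^{-1/2}.\qquad(17)$$

*Proof:* Since 4 divides $Q$, the terms of (16) with $l>l'$ contribute multiples of $2\pi$. Hence

$$e^{\iota\varphi(S,T)}=\iota^{|S\cap T|}e^{\iota\theta(S)},\qquad \theta(S)=\sum_{l\in S}\theta_l,\qquad \theta_l=\frac\pi2\sum_{l'\in T,\ l'>l}Q^{l-l'}.$$

The $\theta_l$ are nonnegative, and $\sum_{l=1}^d\theta_l\le\pi D/(2(Q-1))\le2D/Q$. Put

$$f(s)=\prod_{j=0}^{D/2-1}\frac{s-2j}{D-2j},\qquad E(\theta)=\sum_{j=0}^{D/4}\frac{(-\iota\theta)^j}{j!},$$

$$\Phi_T(S)=f(|S\cap T|)\,E(\theta(S)).$$

Both $|S\cap T|$ and $\theta(S)$ are linear in the indicators $\mathbf 1\{l\in S\}$. Thus $\Phi_T$ is a polynomial of degree at most $3D/4$ in these indicators. Reducing it to multilinear form defines the weights $\kappa_{T,A}$.

The sum of the magnitudes of the coefficients is submultiplicative and does not increase under this reduction. Therefore

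$$\sum_A|\kappa_{T,A}|\le e^{2D/Q}\prod_{j=0}^{D/2-1}\frac{D+2j}{D-2j}=e^{2D/Q}\binom{D-1}{D/2}\le3^D.$$

Now let $s\in\{0,\dots,D\}$. We have $f(D)=1$, and $f(s)=0$ for even $s<D$. For $s=2t+1$,

$$|f(s)|\le\frac{(t+1)!\,(D/2-1-t)!}{(D/2)!}\le1,$$

and $\iota^s$ is imaginary. Since $\iota^D=1$, it follows that $|f(s)|\le1$ and $\operatorname{Re}[\iota^sf(s)]=\mathbf 1\{s=D\}$.

Finally, Taylor's formula gives, for $0\le\theta\le2D/Q$,

$$|e^{\iota\theta}E(\theta)-1|\le\frac{\theta^{D/4+1}}{(D/4+1)!}\le\left(\frac{8e}Q\right)^{D/4}\le(eB)^{-D/2}\le K^{-1/2}.$$

As $|S\cap T|=D$ only for $S=T$, both claims follow. *Q.E.D.*

Interferers with odd intersection arrive in quadrature and need no zero of $f$. This halves the degree of $f$, and it is the reason why $n$ is polynomially smaller than $K$.

### B. Proof of Theorem 3

Let $N=\min\{F,\rho/F^{m-1}\}$, and let $D$ be the largest multiple of 4 with $Q^{12d}\le N$. Put

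$$\zeta^2=\frac{Q^{d-1}}{4F},\qquad\delta_1=Q^{-2d},\qquad\delta_2=\zeta\delta_1.$$

Then $\zeta^2\le\delta_1$, and $|\mathcal B|^2\ge Q^{-12d}F^{1-m}\ge1/\rho$.

*Pattern.* Take

$$p_S(r)=\zeta\sqrt r\,u_Se_2,\qquad q_S(r)=re_1+\zeta\sqrt r\,u'_Se_2.$$

Distinct values of $u_S$ differ by at least $Q^{1-d}$. Hence (P1) holds for large $D$ with $C_0=\sqrt{2/\ell}$.

*Phases.* Let a transmitter $(\xi,w)$ fit site $S$ and a receiver $(r+\xi',w')$ fit site $T$. Their distance is

$$r+\xi'-\xi+\frac{|w'-w|^2}{2r}+O(\zeta^2\delta_1+\zeta^4).$$

Also $w\cdot w'/r=\zeta^2u_Su'_T+O(\zeta^2\delta_1)$. So the distance equals

$$\left(r+\xi'+\frac{|w'|^2}{2r}\right)+\left(-\xi+\frac{|w|^2}{2r}\right)-\zeta^2u_Su'_T+O(\zeta^2\delta_1).$$

The receiver removes the phase of the first bracket, and the transmitter removes that of the second. Since $F\zeta^2=Q^{d-1}/4$, the remaining channel phase is

$$\varphi(S,T)+O(Q^{-d}),\qquad Q^{-d}\le 1/K.\qquad(18)$$

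*Signaling.* The dither of a cluster consists of a uniformly random assignment of the labels $A$ to the $n$ time slots and an independent random sign for each slot. The link at site $S$ sends $\sqrt P s_k$ in each slot $A\subseteq S$, multiplied by the slot sign and its phase correction. It is silent in the other slots.

The receiver at site $T$ removes the signs and applies its phase correction, obtaining $\tilde Y_A$. It then computes $\operatorname{Re}\sum_A\kappa_{T,A}\tilde Y_A$. By Lemma 3 and (18), this output has the following components for large $D$.

- The desired symbol has coefficient at least $\sqrt{g_{ii}P}/2$.
- Each of the fewer than $K$ other links of the cluster contributes power at most $Cg_{ij}P/K$.
- The noise has variance at most $\sum_A|\kappa_{T,A}|^2\le9^D$.
- A link of another cluster occupies at most $2^D$ uniformly placed slots with independent signs. Its power, averaged over the dither, is at most $Pg_{ij}r_{ij}^{-\nu}\,2^D9^D/n$.

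After division by the desired coefficient, (P2) holds with $\Gamma=C\,18^D$. Lemma 1 and (15) give

$$\rho R_\epsilon\ge c\,18^{-D}(B^{1/4}/3)^{\chi D}\ge c\,2^D\ge cN^{\gamma_0},\qquad \gamma_0=\frac{\ln2}{12B\ln Q}.$$

*Q.E.D.*

## VI. UPPER BOUNDS ON OUTAGE CAPACITY

In this section $g_{ij}=1$, and $\ell$ is redefined by $\ell^m=(1-\epsilon)/2$. Consider the links of length at least $\ell$ with transmitter in a given unit cube. If $\mathcal P_{out}\le\epsilon$, then on average at least $(1-\epsilon)\rho/2$ of them are served.

Partition their possible positions into a constant number of cells, in each of which both endpoints vary by at most $\ell/2$. Within a cell, every $r_{ij}$ lies in $[\ell/2,2]$. To bound $\rho R_\epsilon$ up to a constant, it suffices to bound the mean sum rate of one cell.

### A. Interference described by its power

Suppose delays and phases are ignored, and each link obtains the time average of $\ln(1+\mathsf{SINR})$ after cancelling any $(k-1)$ interferers. Allow arbitrary scheduling and power control with peak power $P$.

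At a given time, order the powers in a cell as $P_1\ge P_2\ge\dots$ Each of the first $k$ links has rate at most $\ln(1+CP)$. Every other link has residual interference at least $c\sum_{j>k}P_j$, so these links together have rate at most $C$. Thus

$$\rho R_\epsilon\le Ck\qquad(19)$$

at every density. The gains in Theorems 1 and 3 are therefore invisible to such a model.

### B. Arbitrary codes

*Theorem 4:* Let $m\in\{1,2,3\}$ and $F,\rho\ge2$. Consider the channel (2), or the channel (1) with $W\le F$ and $h_{ij}=r_{ij}^{-\nu/2}e^{-2\pi\iota Fr_{ij}}$. For every $\eta>0$,

$$\rho R_\epsilon\le C\,F^{m-1}(F\rho)^\eta.\qquad(20)$$

*Proof:* see Appendix 2.

For example, a bounded planar line-of-sight network with $F=W$ and $\rho=W^4$ satisfies

$$W^{1/2-o(1)}\le\rho R_\epsilon\le W^{1+o(1)}.\qquad(21)$$

For $m=1$, (20) excludes any polynomial gain.

## VII. CONCLUSION

The bound on density times spectral efficiency in power-based models is not a fundamental limit, even for static channels, single antennas and a fixed SNR. At any fixed outage level:

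- propagation delay gives a gain of $W^{\chi(m-1)/2-o(1)}$ in a dense network, under any flat fading of finite mean (see (5));
- the density supported at a fixed bit rate is superlinear in the bandwidth (see (6));
- line-of-sight phases give a polynomial gain with no time or frequency diversity (see (14));
- without fading, a polynomial line-of-sight gain exists in 2-D and 3-D but not in 1-D (see (20)).

These results are asymptotic. The schemes need accurate positions, tight synchronization and long time sharing, and resolvable multipath is not covered. The exact exponent in (21) is open, as is the best narrowband exponent.

## VIII. Appendix 1

*Proof of Lemma 1:*

*Step 1: one configuration.* Fix the positions, the gains and a configuration. Give the selected links independent random $\pm1$ codebooks of length $N$. By (P2), the process $(s_k,V_k)$ of link $i$ is stationary and ergodic, with $\mathbb E[s_kV_k]=0$.

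The receiver looks for a unique codeword $s'$ with $\sum_ks'_k(s_k+V_k)\ge(1-\eta)N$. By the ergodic theorem, with probability tending to one, the transmitted codeword passes this test and $\sum_k(s_k+V_k)^2\le(1+\sigma_i^2+\eta)N$. Any other codeword is independent of the observations. By Hoeffding's inequality, it then passes with probability at most

$$\exp\left(-\frac{(1-\eta)^2N}{2(1+\sigma_i^2+\eta)}\right).$$

Since $\eta>0$ is arbitrary, every rate below $1/(2n(1+\sigma_i^2))$ is achievable.

A finite block differs from the stationary system only through the symbols sent outside it. In (2) these have no effect. In (1) their mean-square effect, averaged over the block, tends to zero, because the pulses decay rapidly and $\sum_j|h_{ij}|^2<\infty$ almost surely.

*Step 2: time sharing.* Draw many independent configurations and use each for a long block. Each link splits its message among the blocks in which it is selected. A diagonal choice of the number and length of the blocks covers all of the countably many links.

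Let $\pi_i$ be the probability that link $i$ is selected, and let $\bar\sigma_i^2$ be the mean of $\sigma_i^2$ given selection. Both averages are over the configuration only. By the law of large numbers and Jensen's inequality, link $i$ achieves every rate below

$$\frac{\pi_i}{2n(1+\bar\sigma_i^2)}.\qquad(22)$$

*Step 3: selection probability.* Consider a link $(x,y)$ of length at least $\ell$ whose cube is active. Fix a site $a$ and put $v(r)=q_a(r)-p_a(r)$. The function $|v(r)|$ is continuous and within $\ell/4$ of $r$. Hence $|v(r_0)|=|y-x|$ for some $r_0\in[3\ell/4,5/4]$. Consider three events.

- $|r-r_0|\le\delta_1/(4C_0)$. This has probability at least $c\delta_1$, and by (P1) it implies $v(r)-v(r_0)\in\mathcal B/4$.
- In the rotated axes, $y-x$ is within $\delta_2/4$ of $v(r_0)$. This has probability at least $c\delta_2^{m-1}$, independently of the first event.
- In the new coordinates, $x\in p_a(r)+\mathcal B/2$. Given $r$ and the rotation, this has probability $6^{-m}|\mathcal B|$.

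Together they imply that the link fits site $a$. A link cannot fit two sites, so it fits some site with probability at least $cK|\mathcal B|^2$.

Let $M_i$ be the mean number of other links competing for the same site, given that link $i$ fits one. By Jensen's inequality,

$$\pi_i\ge\frac{cK|\mathcal B|^2}{L^m(1+M_i)}.$$

By the Slivnyak–Mecke theorem, the other links seen from a typical link form the same Poisson process. Hence $\mathbb E M_i\le\rho|\mathcal B|^2$. By Markov's inequality, $M_i\le4\rho|\mathcal B|^2/\epsilon$ except with probability at most $\epsilon/4$. Since $\rho|\mathcal B|^2\ge1$, this gives

$$\pi_i\ge\frac{cK}{\rho L^m}.\qquad(23)$$

*Step 4: interference.* In the unbounded network take $L=\lceil6(K/n)^{1/\nu}\rceil$. The active cube at offset $Lz$, $z\in\mathbb Z^m\setminus\{0\}$, has at most $K$ selected transmitters. Each is at distance at least $L|z|/2$ from receiver $i$. Since $\nu>m$, the sum in (3) is at most $CKL^{-\nu}\le Cn$. In the bounded network this sum is empty.

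Choose $g_0>0$ with $\Pr\{g_{ii}<g_0\}\le\epsilon/4$. The configuration is independent of the fading. So, given the positions and $g_{ii}\ge g_0$, (3) and Markov's inequality give $\bar\sigma_i^2\le C\Gamma$ except with probability at most $\epsilon/4$.

A typical link is shorter than $\ell$ with probability $\epsilon/4$. The four exceptional events thus have total probability at most $\epsilon$. Outside them, (22) and (23) give a rate of at least $cK/(\rho nL^m\Gamma)$, which is (4). *Q.E.D.*

## IX. Appendix 2

*Proof of Theorem 4:* Consider a cell with $J$ links. Reveal the common randomness and all signals from outside the cell, and let the nodes of the cell cooperate. By Fano's inequality, the sum rate of the served links is at most the capacity of the resulting multiple-antenna channel. At frequency $f\in[F/2,3F/2]$ its matrix is $H_{ij}=r_{ij}^{-\nu/2}e^{-2\pi\iota fr_{ij}}$. For (2), only $f=F$ occurs.

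Let $\phi_0$ be smooth, supported in $[\ell/4,3]$ and equal to $r^{-\nu/2}$ on $[\ell/2,2]$. Then $H_{ij}=G(y_i-x_j)$, where $G(x)=\phi_0(|x|)e^{-2\pi\iota f|x|}$. For every fixed $A$, the Fourier transform of $G$ satisfies

$$|\hat G(\omega)|\le C\big(1+\big||\omega|-f\big|\big)^{-A}.\qquad(24)$$

To see this, use polar coordinates. At radius $t\ge\ell/4$, the Fourier transform of the unit sphere has the form $\sum_\pm e^{\pm2\pi\iota t}b_\pm(t)$ with $|b_\pm^{(j)}(t)|\le C_jt^{-j}$ for all $j$ [24, Ch. VIII]. For $|\omega|\ge1$, substitute $t=r|\omega|$ and integrate by parts in $r$. For $|\omega|<1$, integrate by parts directly.

Expand $G$ in a Fourier series on $[-4,4]^m$, with frequencies $\omega\in\mathbb Z^m/8$. Each term contributes a rank-one matrix to $H$. Put $M=(F\rho)^{\eta/4}$. The number of terms with $\big||\omega|-f\big|\le M$ is at most $n_0=CF^{m-1}M^m$. By (24), the remaining terms sum in magnitude to at most $CF^{m-1}M^{m-A}$, which is at most $C\rho^{-2}$ for large $A$.

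Thus $H$ is within Frobenius distance $CJ\rho^{-2}$ of a matrix of rank at most $n_0$, and $\|H\|\le CJ$. At total input power $p$, the mutual information is at most

$$\ln\det(I+pHH^*)\le n_0\ln(1+CJ^2p)+CJ^2p\,\rho^{-4}.$$

The right side is increasing and concave in $p$. Averaging over time or frequency therefore allows us to take $p=JP$.

The number $J$ is Poisson with mean at most $\rho$, so $\mathbb EJ^3\le C\rho^3$. The mean sum rate of the cell is then at most $Cn_0\ln\rho\le CF^{m-1}(F\rho)^\eta$. *Q.E.D.*
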